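\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\wb}{\omega_{\mathrm{b}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Ground States and Symmetry Restoration in Klein--Gordon Chains with a Bend}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the ground states of the hard $\phi^4$ Klein--Gordon chain with a
bend, that is, the breathers of least action among those with a given
frequency and only odd harmonics. For every coupling and every frequency
above the phonon band, we prove that their symmetry changes exactly once as
the bend grows from zero to the value at which the impurity mode reaches the
breather frequency. Below a critical bend all ground states are asymmetric.
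From the critical bend on, the ground state is unique and antisymmetric. The
transition is a nondegenerate pitchfork, and we locate it between two explicit
bounds. No small parameter is used. At the coupling and frequency for which
Cuevas and Kevrekidis found an asymmetric state of lowest energy numerically,
the symmetry of the ground state is restored at a bend strength between
$0.944$ and $0.987$.
\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers are time-periodic motions of a nonlinear lattice that
remain confined to a small part of it. They have been studied in waveguide
arrays, Josephson ladders and models of DNA, among other systems \cite{FG}.
Their existence in homogeneous chains can be proved by continuation from zero
coupling \cite{MA} or by variational methods \cite{AKK,Pankov}.

Geometry affects where a breather prefers to sit. Gaididei, Mingaleev and
Christiansen \cite{GMC} found that curvature can favor an asymmetric state in
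a symmetric chain. Kivshar, Kevrekidis and Takeno \cite{KKT} modeled a sharp
bend in a discrete nonlinear Schr\"odinger lattice by one extra bond, joining
the two neighbors of the vertex. Cuevas and Kevrekidis \cite{CK} carried this
model over to Klein--Gordon chains. For the hard $\phi^4$ potential, at one
coupling and one frequency, their computations showed an asymmetric breather
of lowest energy, which they reported to persist for all positive bend
strengths. They also asked for theoretical estimates of the transitions in the
model, and suggested a variational approach.

The rigorous bifurcation theory that we know of for inhomogeneous
Klein--Gordon chains is perturbative. It requires weak coupling \cite{SM}, or
small amplitudes together with weak defects \cite{JSC}. More is known for
continuous Schr\"odinger equations. Symmetry-breaking bifurcations in
symmetric potentials were analyzed in \cite{KKP}. The closest result to ours
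is that of Adami and Noja \cite{AN} for an attractive $\delta'$ interaction,
where the least-action state is odd up to a threshold and asymmetric beyond
it. Their classification uses explicit formulas for the stationary states.
There are no such formulas for the bent chain, whose breathers also contain
infinitely many time harmonics.

In the present work we solve the corresponding problem for the bent $\phi^4$
chain at arbitrary coupling and arbitrary frequency above the band
(Theorem~\ref{thm}). We prove that symmetry breaking occurs for arbitrarily
weak bends, and that it ends at a single critical bend, where an antisymmetric
breather takes over. The main step is to show that this breather minimizes the
action globally as soon as it passes the second-variation test against
symmetric perturbations.

Section~\ref{sec:model} introduces the model, and Section~\ref{sec:linear}
collects what is needed from the linear problem. Section~\ref{sec:static}
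states the theorem and analyzes the antisymmetric branch.
Section~\ref{sec:bif} completes the proof, and Section~\ref{sec:concl}
contains our conclusions.

\section{The model}\label{sec:model}

The Hamiltonian is
\begin{equation}\label{eq:ham}
H=\sum_{n\in\mathbb Z}\Big[\frac{\dot u_n^2}{2}+\frac{u_n^2}{2}+\frac{u_n^4}{4}
+\frac C2(u_{n+1}-u_n)^2\Big]+\frac\gamma2(u_1-u_{-1})^2,\qquad C,\gamma>0 .
\end{equation}
This normalization of $\gamma$ agrees with the linearized equation and the
impurity frequency in \cite{CK}. The bend strength is $\alpha=\gamma/C$, and
we also write $\beta=2\alpha$. In \cite{CK} it is related to the wedge angle
$\phi$ by $\alpha=1/(2-2\cos\phi)$, and the geometrically meaningful range is
$\alpha\le1$.

We fix a frequency with $\wb^2>1+4C$ and define $\Omega$, $d$, $z\in(0,1)$ and
$\lambda$ by
\begin{equation}\label{eq:par}
\Omega=\frac{\wb^2}{C},\qquad d=\frac{\wb^2-1-4C}{C},\qquad
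\lambda=\frac1z,\qquad \lambda+z=d+2 .
\end{equation}
Note that $\Omega>d+4=\lambda(1+z)^2>4$. Put
$u_n(t)=\sqrt C(-1)^nv_n(\tau)$ with $\tau=\wb t$. By a \emph{breather} we
mean a nonzero solution with $v_n(\tau+\pi)=-v_n(\tau)$ and $v$ in
$\ell^2(\mathbb Z;H^1)$. A \emph{ground state} is a breather whose action
over one period is least among all breathers of frequency $\wb$.

Below, $\ip fg$ is the time average of $fg$, summed over the sites when $f,g$
are sequences, and $\|\cdot\|$, $\|\cdot\|_4$ are the corresponding $L^2$ and
$L^4$ norms. We write $f^L$ for the first harmonic of $f$, and $f^H=f-f^L$.
The letter $K$ denotes positive constants that depend only on $C$ and $\wb$.
With $T=\Omega(-\partial_\tau^2-1)+d$, the action is a positive multiple of
$\frac12Q_\alpha(v)-\frac14\|v\|_4^4$, where
\begin{equation}
Q_\alpha(v)=\ip{Tv}{v}+\sum_n\|v_{n+1}-v_n\|^2-\alpha\|v_1-v_{-1}\|^2 .
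\end{equation}

We split $v_{\pm n}=e_n\pm o_n$ for $n\ge0$, with $o_0=0$. In norms and inner
products on the half-line, the site $0$ has weight $1/2$. Then
$Q_\alpha(v)=2q_\beta(o)+2p(e)$ and $\|v\|_4^4=2\Phi(o,e)$, where
\begin{align}
q_\beta(o)&=\ip{To}{o}+\sum_{n\ge1}\|o_{n+1}-o_n\|^2-(\beta-1)\|o_1\|^2,\label{eq:q}\\
p(e)&=\ip{Te}{e}+\sum_{n\ge0}\|e_{n+1}-e_n\|^2,\qquad
\Phi(o,e)=\|o\|_4^4+6\|oe\|^2+\|e\|_4^4 .
\end{align}
The equations of motion become
\begin{equation}\label{eq:dyn}
\begin{aligned}
(\cA_\beta o)_n&\equiv(T+2-\beta\delta_{n,1})o_n-o_{n+1}-o_{n-1}=o_n^3+3o_ne_n^2,&&n\ge1,\\
(\cB e)_n&\equiv(T+2)e_n-e_{n+1}-e_{n-1}=e_n^3+3o_n^2e_n,&&n\ge0,
\end{aligned}
\end{equation}
with $e_{-1}=e_1$. A breather is \emph{antisymmetric} if $e=0$ and
\emph{asymmetric} if neither $o$ nor $e$ vanishes. Define
\begin{equation}
R_\beta(o,e)=\frac{q_\beta(o)+p(e)}{\Phi(o,e)^{1/2}},\qquad
m_\beta=\inf_{o\neq0}R_\beta(o,0).
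\end{equation}
Every solution satisfies $q_\beta+p=\Phi$, so its action is proportional to
$R_\beta^2$. Hence, when $R_\beta$ attains a positive infimum, the ground
states are exactly its minimizers, normalized by $q_\beta+p=\Phi$.

\section{Linear modes}\label{sec:linear}

Since $d+2=\lambda+z$, the form $q_\beta$ can be written as
\begin{equation}\label{eq:fact}
q_\beta(o)=\Omega\big(\|o'\|^2-\|o\|^2\big)+\lambda\sum_{n\ge1}\|o_{n+1}-zo_n\|^2
+(\lambda-\beta)\|o_1\|^2 .
\end{equation}
The first term is at least $8\Omega\|o^H\|^2$. Thus $q_\lambda\geq0$, and
$q_\beta\ge(1-\beta/\lambda)q_0$ is coercive for $0\le\beta<\lambda$. The
kernel of $q_\lambda$ consists of the multiples and time shifts of
$\zeta_n=z^{n-1}\cos\tau$. This is the impurity mode of \cite{CK}, which has
frequency $\wb$ when $\alpha$ equals
\begin{equation}
\alpha_*=\lambda/2 .
\end{equation}

We shall need three Sobolev inequalities. Set
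$\mu=(\lambda-z)\sqrt{(1-z^2)/(1+z^2)}$ and $M=0.8043\,\mu$.

\begin{lemma}\label{lem:sob}
For all $v$ and $e$,
\begin{equation}\label{eq:sob}
Q_0(v)\ge M\|v\|_4^2,\qquad p(e)\ge\frac M{\sqrt2}\|e\|_4^2,\qquad
p(e)\ge M\frac{1+z^2}{1+2z^2}\Big(\sum_{n\ge1}\|e_n\|_4^4\Big)^{1/2}.
\end{equation}
\end{lemma}

\pf For a single antiperiodic function, a minimizer of $\|f'\|^2/\|f\|_4^2$
solves $-f''=f^3$ after scaling. It is therefore a time shift of
$a\,\mathrm{cn}(a\tau,1/\sqrt2)$, with $a$ an odd multiple of $2\mathbf K/\pi$,
where $\mathbf K=1.85407\ldots$ is the complete elliptic integral of modulus
$1/\sqrt2$. Energy conservation and $\|f'\|^2=\|f\|_4^4$ give
$\|f\|_4^4=a^4/3$. The minimum is thus
$4\mathbf K^2/(\sqrt3\pi^2)>0.8043$.

Let $\Delta$ be the discrete Laplacian. The Green's function of $d-\Delta$ is
$G_n=z^{|n|}/(\lambda-z)$, and $\|G\|_{\ell^2}=1/\mu$. Young's inequality gives
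$\ip f{G*f}\le\mu^{-1}\|f\|_{4/3}^2$, and by duality
$\ip{(d-\Delta)r}{r}\ge\mu\|r\|_4^2$. Apply this to $r_n=\|v_n\|$. Since
$\Omega>\mu$, the triangle inequality in $\ell^2$ yields
\[
Q_0(v)\ge\Omega\sum_n\big(\|v_n'\|^2-r_n^2\big)+\mu\Big(\sum_nr_n^4\Big)^{1/2}
\ge\mu\Big(\sum_n\|v_n'\|^4\Big)^{1/2}\ge M\|v\|_4^2 .
\]
The second inequality follows by even extension. For the third, repeat the
argument with the even Green's function $G_{n-k}+G_{n+k}$ on $n,k\ge1$. By
H\"older's inequality, its second term adds at most
$z^2/[(\lambda-z)\sqrt{1-z^4}]=\mu^{-1}z^2/(1+z^2)$ to the constant
$\mu^{-1}$. \eop

The following value of $\beta$ will be the lower bound for the threshold:
\begin{equation}
\beta_0=\lambda-\frac{\lambda(1-z^2)}{3(1+z^2)}
=\frac{2\lambda(\lambda^2+2)}{3(\lambda^2+1)} .
\end{equation}
For $\beta_0\le\beta<\lambda$ we have
\begin{equation}\label{eq:elem}
\lambda-\beta\le\lambda/3,\qquad \beta-1\ge(\lambda-1)/2,\qquad
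\beta^3-\beta\ge4(\lambda-\beta).
\end{equation}
It suffices to check these at $\beta_0$. There the second reduces to
$\lambda^2-2\lambda+3\ge0$. The third reduces to
$4(\lambda^2+2)^3\ge27(\lambda^2+1)^2$, which is the arithmetic--geometric mean
inequality for $(\lambda^2+1)/2$, $(\lambda^2+1)/2$ and $1$.

Finally, $q_\beta(\zeta)=(\lambda-\beta)/2$,
$\|\zeta\|_4^4=3/[8(1-z^4)]$ and $\mu=3(\lambda-\beta_0)\sqrt{1-z^4}$. Using
$\zeta$ as a trial function, we get
\begin{equation}\label{eq:trial}
m_\beta\le\sqrt{2/3}\,(\lambda-\beta)\sqrt{1-z^4}
\le\frac M{2.95}\,\frac{\lambda-\beta}{\lambda-\beta_0}.
\end{equation}
In particular, $M\ge2.95\,m_\beta$ for $\beta_0\le\beta<\lambda$.

\section{Static Results: Ground States and the Antisymmetric Branch}
\label{sec:static}

Our result is the following.

\begin{theorem}\label{thm}
Let $C>0$ and $\wb^2>1+4C$. A ground state exists for every
$0<\alpha<\alpha_*$. There is a number $\alpha_s$, satisfying
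\begin{equation}\label{eq:bounds}
\frac{1-z^2}{3.06\,(1+2z^2)}<1-\frac{\alpha_s}{\alpha_*}<\frac{1-z^2}{3(1+z^2)},
\end{equation}
such that the following statements hold up to time shifts.
\begin{enumerate}
\item For $0<\alpha<\alpha_s$, every ground state is asymmetric. Either it or
its mirror image satisfies $|u_n(t)|>|u_{-n}(t)|$ for all $n\ge1$, except at
the two instants per period when $u=0$.
\item For $\alpha_s\le\alpha<\alpha_*$, the ground state is unique and
antisymmetric. It depends analytically on $\alpha$, and its energy is
$O(\alpha_*-\alpha)$.
\item For $\alpha$ slightly below $\alpha_s$, there are exactly two ground
states, and they are mirror images. As $\alpha\uparrow\alpha_s$ they converge
to the antisymmetric one, with $\|u_1+u_{-1}\|\sim K\sqrt{\alpha_s-\alpha}$.
\end{enumerate}
\end{theorem}

\subsection{Existence and positivity}

\begin{lemma}\label{lem:ex}
For $0<\beta<\lambda$, $R_\beta$ attains its infimum, and no minimizer has
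$o=0$. For $\beta_0\le\beta<\lambda$, the infimum $m_\beta$ is attained.
\end{lemma}

\pf Let $S_\alpha=\inf Q_\alpha(v)/\|v\|_4^2>0$, and take a minimizing sequence
with unit $L^4$ norm. Suppose that it has a weak limit $v\ne0$, and put
$t=\|v\|_4^4$. The Brezis--Lieb lemma \cite{BL} gives
$S_\alpha\ge S_\alpha(\sqrt t+\sqrt{1-t})$. So $t=1$, the convergence is
strong, and $v$ is a minimizer.

For $\alpha=0$, a nonzero limit is obtained after lattice translations, because
$\|v\|_4^4\le KQ_0(v)\sup_n\|v_n\|_4^2$ and $H^1\subset L^4$ is compact at each
site. Some translate of the minimizer has $v_1\ne v_{-1}$, since otherwise it
would be periodic in $n$. Hence $S_\alpha<S_0$ for $\alpha>0$. The bend term
vanishes when $o=0$, and it tends to zero along weakly null sequences, so both
possibilities are excluded. The same argument applies to $m_\beta$, because
$m_\beta<M$ while $q_0(o)\ge M\|o\|_4^2$. \eop

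Let $I=(-\pi/2,\pi/2)$. Operations performed on $I$ are always followed by
antiperiodic extension. The next proof uses the classical device of replacing
Fourier coefficients by their moduli; see \cite{LS} for its use in symmetry
problems.

\begin{lemma}\label{lem:pos}
Let $0<\beta<\lambda$, and let $(o,e)$ be a solution that minimizes $R_\beta$,
either among all pairs or among those with $e=0$. After a time shift, and
possibly the change $e\to-e$, each $o_n$ with $n\ge1$ is a cosine series with
positive coefficients, and is positive and concave on $I$. Either $e=0$, or the
same holds for each $e_n$.
\end{lemma}

\pf Replace every complex Fourier coefficient by its modulus, obtaining
$(o^\#,e^\#)$. This does not increase $q_\beta$ or $p$, and does not decrease
any term of $\Phi$. Therefore all these quantities are unchanged, and
$(o^\#,e^\#)$ is a minimizing solution. Its components are cosine series, so
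they vanish at $\pm\pi/2$.

Taking absolute values on $I$ gives another minimizing solution. Its components
are concave on $I$, by (\ref{eq:dyn}) and $\Omega>d+2$. A component with a zero
in $I$ thus vanishes identically, and then (\ref{eq:dyn}) forces its neighbors
to vanish too. Since $o^\#_n(0)\ge0$, it follows that $o_n^\#>0$ on $I$. The
same holds for $e^\#$ unless $e=0$. In particular, the first harmonics are
positive. On each harmonic, $\cA_\beta$ and $\cB$ are positive definite with
negative off-diagonal entries, so their inverses have positive entries. The
cubic terms pass from harmonic $j$ to $j+2$. By induction, all coefficients are
positive.

Equality in $q_\beta$ and $p$ now shows that the phases of the coefficients of
$o$ and $e$ do not depend on $n$. Equality in $\|o\|_4^4$ shows that the phases
$\theta_j$ of $o$ obey $\theta_{j+2}=\theta_j+2\theta_1$, so a time shift
removes them all. Equality in $\|oe\|^2$ then makes the coefficients of $e$
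real and of one sign. \eop

From now on, all functions of $\tau$ are cosine series. For an antisymmetric
breather $(\vp,0)$, define
\begin{equation}
\Gamma=\sup_{e\ne0}\frac{3\|\vp e\|^2}{p(e)} .
\end{equation}
Expanding $R_\beta(\vp,te)$ to second order in $t$ shows that an antisymmetric
ground state must have $\Gamma\le1$.

\begin{lemma}\label{lem:nec}
Let $0<\beta<\lambda$. If $\Gamma\le1$, then $\beta>\beta_0$ and
$2\|\vp\|_4^4\le\beta\|\vp_1\|^2$.
\end{lemma}

\pf Put $N=\|\vp\|_4^4=q_\beta(\vp)$ and $b=2/(\lambda+z)$, so that
$3\beta_0=2\lambda+b$. Choose $e_0=b\vp_1^L$ and $e_n=\vp_n$ for $n\ge1$. Then
\[
3N\le p(e)=N+\beta\|\vp_1\|^2-b\|\vp_1^L\|^2 .
\]
This proves the second claim, and shows that $\vp_1\neq0$. By (\ref{eq:fact}),
$N\ge(\lambda-\beta)\|\vp_1\|^2+8\Omega\|\vp^H\|^2$. Combining the two
inequalities gives $\beta\ge\beta_0$. Equality would force the first two terms
of (\ref{eq:fact}) to vanish. Then $\vp$ would be a multiple of $\zeta$, which
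does not solve (\ref{eq:dyn}) at $n=2$. \eop

\subsection{Shape of the antisymmetric breather}

In this subsection and the next, $\beta_0\le\beta<\lambda$, and $\vp$ is a
solution attaining $m=m_\beta$, chosen as in Lemma~\ref{lem:pos}. Thus
$\|\vp\|_4^2=m$.

\begin{lemma}\label{lem:shape}
We have $\|\vp_1\|_\infty^2<\Omega$. On $I$, for all $n\ge2$,
\begin{equation}\label{eq:ratio}
0<\frac{\vp_{n-1}}{\vp_n}-\beta\le(\lambda-\beta)\Big[1+\frac23(1-z)\Big].
\end{equation}
\end{lemma}

\pf \emph{Monotonicity.} For each $\tau\in I$, rearrange the numbers
$\vp_n(\tau)$, $n\ge1$, in decreasing order. This preserves $\|\vp\|$ and
$\|\vp\|_4$. It does not increase $\|\vp'\|$, because rearrangement is a
contraction in $\ell^2$. It does not increase the sum in (\ref{eq:q}), because
each gap between consecutive rearranged values is crossed by a step of the
original sequence. As $\beta>1$, minimality forces $\vp_1$ to be unchanged, and
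the rearranged function is again a solution. A solution is determined by its
value at $n=1$, through (\ref{eq:dyn}). Hence $\vp_n\ge\vp_{n+1}$ on $I$.

\emph{Lower bound.} For the rest of this proof set $\vp_0=\beta\vp_1$, so that
$(T-\Delta)\vp=\vp^3$ at all $n\ge1$. Let $\chi_n=\vp_{n-1}-\beta\vp_n$. Then
$\chi_1=0$, and on $I$
\begin{equation}\label{eq:chi}
(\cA_\beta\chi)_n=\vp_{n-1}^3-\beta\vp_n^3\ge\vp_n^2\chi_n,\qquad n\ge2 .
\end{equation}
Multiplying by the negative part $w$ of $\chi$ gives the first inequality in
\[
q_\beta(w)\le\|\vp w\|^2\le m\|w\|_4^2\le q_\beta(w).
\]
So equality holds in the Cauchy--Schwarz inequality, and $w^2$ is proportional
to $\vp^2$. Since $w_1=0$, we get $w=0$, that is, $\chi\ge0$ on $I$. Now
$(\cA_\beta\chi)_n\ge(\beta^3-\beta)\vp_n^3>0$, whereas at a zero of $\chi_n$
in $I$ the left side would be nonpositive. Thus $\chi_n>0$ for $n\geq 2$.

\emph{First harmonic.} Write $\vp_n=\sum_j\vp_{n,j}\cos j\tau$ and
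$a_n=\vp_{n,1}$. The coefficient $F_n$ of $\cos\tau$ in $\vp_n^3$ is at least
$\frac34a_n^3$, and $(\lambda+z)a_n-a_{n+1}-a_{n-1}=F_n$. Summing against powers
of $z$ gives
\[
\lambda a_n-a_{n-1}=\sum_{k\ge0}z^kF_{n+k},\qquad n\ge1 .
\]
Hence $a_{n-1}<\lambda a_n$ and $z^{n-1}a_1\le a_n\le a_1$. The case $n=1$ then
yields
\begin{equation}\label{eq:amp}
a_1^2\le\tfrac43(\lambda-\beta)(1-z^4)\le\tfrac49\Omega .
\end{equation}
By concavity, $\vp_n\ge\vp_n(0)(1-2|\tau|/\pi)$ on $I$. So
$\vp_n(0)\le\frac{\pi^2}8a_n<\frac54a_n$, and $\|\vp_1\|_\infty^2<\Omega$.

\emph{Higher harmonics.} Put $U_n=\sum_{j\ge3}\vp_{n,j}$ and
$J_n=\sum_{j\ge3}(j^2-1)\vp_{n,j}\ge8U_n$. Let $\epsilon=\sup U_n/a_n\le1/4$ and
$\theta=[(1+\epsilon)^3-\frac34]a_1^2$. Evaluate the equation at $\tau=0$ and
subtract its first harmonic. Since $a_{n+1}+a_{n-1}\le(d+2)a_n$,
\[
\Omega J_n+(d+2)U_n=U_{n+1}+U_{n-1}+\vp_n(0)^3-F_n\le[(d+2)\epsilon+\theta]\,a_n .
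\]
Dividing by $a_n$ and taking the supremum gives $8\Omega\epsilon\le\theta$. By
(\ref{eq:amp}), $\epsilon\le[(5/4)^3-3/4]/18<0.07$, and hence
$\theta\le a_1^2/2$. The same display now gives
$\Omega J_n\le\frac98\theta a_n\le\frac9{16}a_1^2a_n$.

For odd $j\ge3$ we have
$|\cos j\tau|\le j\cos\tau\le\frac38(j^2-1)\cos\tau$ on $I$. Use this,
(\ref{eq:amp}) and $(1-z^4)/\Omega\le(1-z)/\lambda$. We find
\[
\Big|\frac{\vp_n}{a_n\cos\tau}-1\Big|\le\eta\equiv
\frac9{32}\,\frac{\lambda-\beta}{\lambda}\,(1-z)\le\frac3{32}.
\]
Therefore
$\vp_{n-1}/\vp_n\le\lambda(1+\eta)/(1-\eta)\le
\lambda+\frac{18}{29}(\lambda-\beta)(1-z)$, which proves (\ref{eq:ratio}). \eop

\subsection{A spectral gap}

Let $W$ be the hyperplane of those $w=(w_n)_{n\ge1}$ with $w_1^L=0$. Since
$a_1>0$, every $o$ can be written uniquely as $c\vp+w$ with $w\in W$.

\begin{lemma}\label{lem:gap}
For all $w\in W$,
\begin{equation}\label{eq:gap}
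q_\beta(w)\ge6.75\,\|\vp w\|^2,\qquad q_\beta(w)\ge2.85\,m\|w\|_4^2 .
\end{equation}
\end{lemma}

\pf For $n\geq 2$ put $r=\vp_{n-1}/\vp_n$. By (\ref{eq:chi}), (\ref{eq:ratio})
and (\ref{eq:elem}),
\[
\frac{(\cA_\beta\chi)_n}{\vp_n^2\chi_n}=r^2+r\beta+\beta^2+\frac{\beta^3-\beta}{r-\beta}
\ge3\beta^2+\frac4{1+\frac23(1-z)}\ge7,
\]
where the last step uses $3\beta^2\ge3+3(1-z)$. Thus $\chi$ is a positive
supersolution. If $y_1=0$, Picone's identity with $f_n=y_n/\chi_n$ gives
\[
q_\beta(y)-7\|\vp y\|^2\ge\sum_{n\ge2}\Big[\Omega\|\chi_nf_n'\|^2
+\ip{\chi_n\chi_{n+1}}{(f_{n+1}-f_n)^2}\Big]\ge0 .
\]
This holds for $y$ supported on finitely many sites and away from $\pm\pi/2$,
so $q_\beta(y)\ge7\|\vp y\|^2$ follows in general by density. Also
$q_\beta(y)\ge M\|y\|_4^2$, by Lemma~\ref{lem:sob}.

Now let $y$ be $w$ with its first component set to zero. Then
$q_\beta(w)=g+q_\beta(y)-2\ip{w_1}{w_2^H}$, where
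$g=\ip{(T+2-\beta)w_1}{w_1}$. Since $w_1$ has only harmonics $j\ge3$, and
$\sum(j^2-1)^{-1}=1/4$ over these, we have $g\ge8\Omega\|w_1\|^2$ and
$g\ge2\Omega\|w_1\|_\infty^2$. Hence $g\ge7\|\vp_1w_1\|^2$ and
$g\ge M\|w_1\|_4^2$. Moreover $q_\beta(y)\ge8\Omega\|w_2^H\|^2$ and $\Omega>4$,
so
\[
q_\beta(w)\ge\tfrac{31}{32}\,[g+q_\beta(y)] .
\]
Both claims follow, the second because $M\ge2.95\,m$. \eop

\section{Bifurcation Results: The Threshold and the Pitchfork}\label{sec:bif}

\subsection{From local to global minimality}

The next lemma is a stability inequality in the spirit of Bianchi and Egnell
\cite{BE}. It must remain useful at $\Gamma=1$, where the second variation is
degenerate.

\begin{lemma}\label{lem:key}
There is an absolute constant $c_0>0$ with the following property. Let
$\beta_0\le\beta<\lambda$, and let $\vp$ and $m$ be as above. For any $o,e$,
put $E=q_\beta(o)-\|\vp o\|^2$, and let $P\ge\max\{p(e),3\|\vp e\|^2\}$. Then
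\begin{equation}\label{eq:key}
(q_\beta(o)+P)^2-m^2\Phi(o,e)\ge c_0(E^2+P^2).
\end{equation}
Moreover $E\ge0$, with equality only when $o$ is a multiple of $\vp$.
\end{lemma}

\pf Divide $\vp$ by $\sqrt m$, and divide $q_\beta$, $p$ and $P$ by $m$. We may
then take $m=1$, so that $\vp^2$ is a unit vector in $L^2$. Let $\perp$ denote
the component orthogonal to $\vp^2$. Put $A=\|\vp o\|^2$ and
$\rho=\|(o^2)_\perp\|$, so that
\[
q_\beta(o)=A+E,\qquad\|o\|_4^4=A^2+\rho^2 .
\]

Write $o=c\vp+w$ with $w\in W$, and set $Y=\|\vp w\|$ and
$s=\ip{\vp^2}{\vp w}$. Since $\vp$ is a solution, $E=q_\beta(w)-Y^2$. By
(\ref{eq:gap}),
\begin{equation}\label{eq:E}
Y^2\le E/5.75,\qquad q_\beta(w)\le6.75\,E/5.75 .
\end{equation}
This proves the last assertion. Next,
$|c+s|=|\ip{\vp^2}{\vp o}|\le\sqrt A$ and $s^2+\|(\vp w)_\perp\|^2=Y^2$. With
$X=\sqrt{AE}$, we obtain
\begin{equation}\label{eq:rho}
\rho\le2|c|\,\|(\vp w)_\perp\|+\|w\|_4^2
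\le2\sqrt A\,Y+Y^2+\frac{q_\beta(w)}{2.85}\le0.84X+0.59E .
\end{equation}
Maximizing $0.84\sqrt{AE}-A$ over $A$ also gives $(\rho-A)_+\le0.7664E$.

For the even part we have $\ip{\vp^2}{e^2}\le P/3$. By (\ref{eq:sob}) and
(\ref{eq:trial}), $\|e^2\|\le\sqrt2P/2.95$, and so $\|e\|_4^4\le0.23P^2$.
If $A\ge\rho$, split $o^2$ into $(A-\rho)\vp^2$ and a remainder of norm
$\sqrt2\rho$. This gives
\[
6\|oe\|^2\le2(A-\rho)P+12\rho P/2.95\le(2A+2.08\rho)P .
\]
If $A<\rho$, then $\|o^2\|\le\rho+(\sqrt2-1)A$, which gives
$6\|oe\|^2\le(1.2A+2.88\rho)P$. In both cases
\[
6\|oe\|^2\le[2A+2.08\rho+0.8(\rho-A)_+]P .
\]

The left side of (\ref{eq:key}) is therefore at least
\[
2X^2+E^2+2EP+0.77P^2-\rho^2-2.08\rho P-0.8(\rho-A)_+P .
\]
By (\ref{eq:rho}), and since $X,E,P\ge0$, this is at least
\[
1.29X^2+0.65E^2+0.77P^2-XE-1.75XP+0.15EP .
\]
The leading principal minors of this quadratic form are $1.29$, $0.5885$ and
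$0.0138575$, so it is positive definite. \eop

Two consequences follow. Taking $e=0$ and $P=0$ shows that the antisymmetric
minimizer is unique up to time shifts. We denote it by $\vp_\beta$, and its
value of $\Gamma$ by $\Gamma(\beta)$. If $\Gamma(\beta)\le1$, we may take
$P=p(e)$. Then $R_\beta\ge m_\beta$, with equality only on multiples of
$(\vp_\beta,0)$. Together with Lemma~\ref{lem:pos}, this proves
\begin{equation}\label{eq:crit}
\Gamma(\beta)\le1\quad\Longrightarrow\quad
\text{$(\vp_\beta,0)$ is the only ground state, up to time shifts.}
\end{equation}

\subsection{Uniqueness and location of the threshold}

The operator $L=\cA_\beta-3\vp^2$ is a compact perturbation of $\cA_\beta$. It
is positive on the hyperplane $W$ by (\ref{eq:gap}), and $L\vp=-2\vp^3$. A
kernel vector would span with $\vp$ a plane on which $L\le0$, and this plane
would meet $W$. Hence $L$ is invertible. The compactness in
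Lemma~\ref{lem:ex} and uniqueness show that $\vp_\beta$ is continuous on
$[\beta_0,\lambda)$. By the implicit function theorem it is analytic for
$\beta>\beta_0$.

The number $\Gamma$ is the largest eigenvalue of the compact problem
$3\vp^2\psi=\Gamma\cB\psi$. Taking absolute values on $I$ and using concavity,
as in Lemma~\ref{lem:pos}, shows that every maximizer has $\psi_1(0)\ne0$. The
eigenvalue is therefore simple. It is analytic for $\beta>\beta_0$, with
\[
\Gamma'(\beta)=6\ip{\vp\dot\vp}{\psi^2}/p(\psi),\qquad\dot\vp=\partial_\beta\vp_\beta .
\]

\begin{lemma}\label{lem:cross}
If $\Gamma(\beta)=1$, then $\Gamma'(\beta)<0$.
\end{lemma}

\pf Put $\kappa=\|\vp_1\|^2/(2m^2)$. By Lemma~\ref{lem:nec}, $\beta>\beta_0$
and $\kappa\ge1/\beta>1/\Omega$. Differentiating the equation gives
$(L\dot\vp)_n=\vp_1\delta_{n,1}$. Write $\dot\vp=c\vp+w$ with $w\in W$, and set
$s=\ip{\vp^3}{w}/m^2$ and $\sigma^2=q_\beta(w)$. Pairing the differentiated
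equation with $\vp$ gives $c+s=-\kappa$. Pairing it with $w$ gives
\[
\tfrac12\sigma^2\le\ip{Lw}{w}=-2m^2(\kappa+s)s+\ip{\vp_1^H}{w_1}
\le\tfrac12\kappa^2m^2+\tfrac18\kappa m\sigma .
\]
Here we used (\ref{eq:gap}) on the left. On the right we used
$\|\vp_1^H\|^2\le m^2/(8\Omega)$ and $\|w_1\|^2\le\sigma^2/(8\Omega)$, which
follow from (\ref{eq:fact}). Thus $\sigma\le\frac87\kappa m$, and
$\|\vp w\|\le0.45\,\kappa m$ by (\ref{eq:gap}).

Now $\vp\dot\vp=-\kappa\vp^2+(\vp w)_\perp$. Also $\|\vp\psi\|^2=p(\psi)/3$, and
$m\|\psi^2\|\le0.48\,p(\psi)$ by (\ref{eq:sob}) and (\ref{eq:trial}). Hence
\[
\ip{\vp\dot\vp}{\psi^2}\le\kappa\,p(\psi)\big(-\tfrac13+0.45\cdot0.48\big)<0 .
\]
\eop

We can now prove (\ref{eq:bounds}) and statements 1 and 2. By
Lemma~\ref{lem:nec}, $\Gamma(\beta_0)>1$. The third inequality in
(\ref{eq:sob}), together with (\ref{eq:trial}), gives
\begin{equation}\label{eq:Gup}
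\Gamma(\beta)\le\frac9{2.95}\,\frac{1+2z^2}{1-z^2}\Big(1-\frac\beta\lambda\Big).
\end{equation}
By Lemma~\ref{lem:cross}, $\Gamma$ therefore takes the value $1$ at exactly one
point $\beta_s=2\alpha_s$ of $(\beta_0,\lambda)$. The bounds (\ref{eq:bounds})
follow from $\beta_s>\beta_0$ and (\ref{eq:Gup}).

For $\beta\ge\beta_s$, the ground state is $(\vp_\beta,0)$ by (\ref{eq:crit}).
Its energy is $O(\lambda-\beta)$, because
$q_0(\vp_\beta)\le m_\beta^2/(1-\beta/\lambda)$ and $m_\beta=O(\lambda-\beta)$.

For $0<\beta<\beta_s$, an antisymmetric ground state would have $\Gamma\le1$.
By Lemma~\ref{lem:nec} this requires $\beta>\beta_0$. The state would then be
$\vp_\beta$, contradicting $\Gamma(\beta)>1$. So $e\ne0$, while $o\ne0$ by
Lemma~\ref{lem:ex}. By Lemma~\ref{lem:pos}, up to reflection and time shift,
$o_n$ and $e_n$ are both positive on $I$ for $n\geq1$. Hence
$|e_n+o_n|>|e_n-o_n|$ there, which is statement 1.

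\subsection{The pitchfork}

Let $\beta$ be slightly smaller than $\beta_s$, and let $(o,e)$ be a ground
state chosen as in Lemma~\ref{lem:pos}. Apply (\ref{eq:key}) with
$P=\Gamma(\beta)p(e)$. Minimality gives
$m^2\Phi\ge(q_\beta(o)+p(e))^2$ and $q_\beta(o)+p(e)\le m^2$. Therefore
\[
c_0(E^2+P^2)\le(q_\beta(o)+P)^2-(q_\beta(o)+p(e))^2\le K(\Gamma(\beta)-1)P ,
\]
and so
\begin{equation}\label{eq:rate}
E+p(e)\le K(\beta_s-\beta).
\end{equation}
In the decomposition $o=c\vp_\beta+w$ we have $c>0$, and $w\to0$ by
(\ref{eq:E}). The normalization $q_\beta+p=\Phi$, in which $\Phi$ is bounded
away from zero, gives $c\to1$. Thus all these ground states converge to
$(\vp_{\beta_s},0)$ as $\beta\uparrow\beta_s$.

At that point the linearization of (\ref{eq:dyn}) consists of the invertible
block $L$ and the block $\cB-3\vp^2$. The latter is Fredholm of index zero,
with kernel spanned by $\psi$. Lemma~\ref{lem:cross} is the transversality
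condition of the Crandall--Rabinowitz theorem on bifurcation from a simple
eigenvalue \cite{CR}. By that theorem, the nearby solutions with $e\ne0$ lie on
a single analytic curve, on which $e=t\psi+O(t^2)$ and $\beta=\beta(t)$. We take
$t$ to be the component of $e$ along $\psi$. The symmetry $e\to-e$ then makes
$\beta(t)$ even.

The ground states lie on this curve, so (\ref{eq:rate}) gives
$t^2\le K(\beta_s-\beta(t))$ along a sequence of nonzero $t\to0$. Hence
$\beta''(0)<0$. For each $\beta$ slightly below $\beta_s$, the curve thus
contains exactly two nearby solutions, $(o,e)$ and $(o,-e)$, with $|t|$
asymptotically proportional to $\sqrt{\beta_s-\beta}$. They are mirror images
up to a half-period shift. Since $\psi_1\ne0$, statement 3 follows, and the
proof of Theorem~\ref{thm} is complete. \eop

\subsection{Comparison with the numerical branch}

For the values $C=0.09$ and $\wb=1.2$ used in \cite{CK}, we have $d=8/9$ and
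$\lambda=(13+\sqrt{88})/9$. Then $\alpha_*=1.243\ldots$, and (\ref{eq:bounds})
gives
\begin{equation}
0.944<\alpha_s<0.987 .
\end{equation}
The transition lies inside the geometric range $\alpha\le1$, at a wedge angle
between $60.4^\circ$ and $62^\circ$. The asymmetric ground state shown in
\cite{CK} at $\alpha=0.5$ is consistent with statement 1.

Breathers are ranked by energy in \cite{CK} and by action here, and we do not
claim that the two orderings always agree. However, an asymmetric breather
cannot have the lowest energy for all $\alpha>0$ either. For any breather with
$e\ne0$, pairing (\ref{eq:dyn}) with $e$ and using (\ref{eq:sob}) gives
\[
3\|o\|_4^2+\|e\|_4^2\ge M/\sqrt2 .
\]
Through the quartic term of (\ref{eq:ham}), this bounds its energy from below,
uniformly in $\alpha>0$. The energy of the antisymmetric ground state tends to
zero as $\alpha\uparrow\alpha_*$. Near $\alpha_*$ it therefore lies below that
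of every asymmetric breather.

\section{Conclusions}\label{sec:concl}

We have determined the symmetry of the ground states of the bent hard $\phi^4$
chain for all couplings, all frequencies above the phonon band, and all bend
strengths $0<\alpha<\alpha_*$. The symmetry breaking observed in \cite{CK} at
one coupling and frequency occurs at all of them, but only on an interval
$0<\alpha<\alpha_s$. It ends in a continuous pitchfork, exactly where the
linear criterion $\Gamma=1$ is met.

The bounds (\ref{eq:bounds}) also describe the limiting regimes. At the band
edge, $z\to1$, they give $\alpha_s\to1/2$, which is a right-angle bend. For
strongly localized breathers, $z\to0$, they confine $\alpha_s/\alpha_*$ to the
interval from $0.666$ to $0.674$.

Several questions remain open here. We have not proved Floquet stability, or
uniqueness of the asymmetric ground state far from $\alpha_s$. We have not
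treated $\alpha<0$, $\alpha\ge\alpha_*$, breathers with even harmonics, or the
scattering of moving breathers. The Morse chain would require a different
argument, since its action lacks the positivity used in Lemma~\ref{lem:pos}.

\begin{thebibliography}{99}

\bibitem{FG} S. Flach and A. V. Gorbach, Phys. Rep. \textbf{467}, 1 (2008).

\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).

\bibitem{AKK} S. Aubry, G. Kopidakis and V. Kadelburg, Discrete Contin. Dyn.
Syst. B \textbf{1}, 271 (2001).

\bibitem{Pankov} A. Pankov, \emph{Travelling Waves and Periodic Oscillations in
Fermi--Pasta--Ulam Lattices} (Imperial College Press, London, 2005).

\bibitem{GMC} Yu. B. Gaididei, S. F. Mingaleev and P. L. Christiansen, Phys.
Rev. E \textbf{62}, R53 (2000).

\bibitem{KKT} Yu. S. Kivshar, P. G. Kevrekidis and S. Takeno, Phys. Lett. A
\textbf{307}, 287 (2003).

\bibitem{CK} J. Cuevas and P. G. Kevrekidis, Phys. Rev. E \textbf{69}, 056609
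(2004); arXiv:nlin/0308022.

\bibitem{SM} J.-A. Sepulchre and R. S. MacKay, Nonlinearity \textbf{10}, 679
(1997).

\bibitem{JSC} G. James, B. S\'anchez-Rey and J. Cuevas, Rev. Math. Phys.
\textbf{21}, 1 (2009); arXiv:0710.4114.

\bibitem{KKP} E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Commun. Math.
Phys. \textbf{308}, 795 (2011).

\bibitem{AN} R. Adami and D. Noja, Commun. Math. Phys. \textbf{318}, 247
(2013); arXiv:1112.1318.

\bibitem{BL} H. Brezis and E. Lieb, Proc. Amer. Math. Soc. \textbf{88}, 486
(1983).

\bibitem{LS} E. Lenzmann and J. Sok, Int. Math. Res. Not. \textbf{2021}, 15040
(2021).

\bibitem{BE} G. Bianchi and H. Egnell, J. Funct. Anal. \textbf{100}, 18 (1991).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8},
321 (1971).

\end{thebibliography}

\end{document}
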